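\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}

\title[Relative invariants and quantum mirror maps]{Relative Gromov--Witten Invariants of All Genera and Quantum Mirror Maps for Toric Calabi--Yau Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

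\begin{document}

\begin{abstract}
F.~You expressed the inverse mirror map of a toric Calabi--Yau orbifold through genus zero relative Gromov--Witten invariants of its toric compactifications. We determine these invariants in all genera for every semi-projective toric Calabi--Yau $3$-orbifold. With the Nekrasov--Shatashvili Hodge class inserted, they give the inverse of the quantum mirror map, and their analogues for arbitrary contact order give the powers of the quantum mirror curve. With no Hodge class, they are explicit polynomials in the open invariants of Aganagic--Vafa branes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The mirror of a toric Calabi--Yau orbifold $\X$ is governed by a Laurent polynomial with one coefficient for each lattice point $b$ of the toric diagram. Written in the K\"ahler parameters, these coefficients form the inverse mirror map. Chan--Cho--Lau--Tseng \cite{CCLT} identified them with counts of disks bounded by a moment fibre. You \cite{You} found an algebraic counterpart. For interior $b$, the coefficient is a generating function of genus zero relative invariants of a toric compactification $(\bar\X_b,D_\infty)$, with one contact point of order one. These relative invariants therefore equal the disk counts.

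In dimension three the virtual dimension does not depend on the genus, so the same relative invariants exist in every genus. The mirror map also has a deformation in this dimension, the quantum mirror map of \cite{ACDKV}. This paper extends both of You's descriptions, by the mirror map and by open invariants, to all genera.

\subsection{Motivation}

For the canonical bundle of a del Pezzo surface $S$ with $-K_S$ very ample, Gr\"afnitz--Ruddat--Zaslow--Zhou \cite{GRZZ} expressed the inverse quantum mirror map by logarithmic invariants of $S$ with an anticanonical curve. For toric $S$ they also related winding one open invariants to closed invariants of a blow-up; see also \cite{Zhou}. They observed that the two resulting deformations of the genus zero series differ. A general toric Calabi--Yau threefold contains no distinguished surface $S$, and the problem of finding the curve counts behind its quantum periods is raised in \cite{Huang}.

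We show that both deformations come from You's pairs. Refined Gromov--Witten theory \cite{BS} inserts the Hodge class $\Lambda^\vee(\epsilon_1)\Lambda^\vee(\epsilon_2)$, where $\epsilon_1+\epsilon_2+t=0$ and $t$ is the equivariant first Chern class of $\X$. At $t=0$ this class is a scalar. At $\epsilon_2=0$, the Nekrasov--Shatashvili limit, it equals $(-t^2)^g\Theta_g$, where
\begin{equation}\label{eq:Theta}
\Theta_g:=(-t)^{-g}\lambda_g\,(1+\lambda_1/t+\dots+\lambda_g/t^g).
\end{equation}
The first specialization leads to open invariants and the second to the quantum mirror map. This agrees with the behaviour of Wilson loops predicted in \cite{HLW}.

\subsection{Main results}

Let $\X$ be a semi-projective toric Calabi--Yau orbifold, with fan $\Sigma$ in the lattice $N$. Let $b_1,\dots,b_{m'}$ be the lattice points of its toric diagram $\Delta$, which lies at height one. Every nonzero $k\in N\cap|\Sigma|$ defines a pair $(\bar\X_k,D_\infty)$ and a curve class $\beta_k$. Write $|k|$ for the height of $k$ and $c$ for its divisibility. For Hodge classes $\Xi=(\Xi_g)$ put
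\begin{equation}\label{eq:W}
W_k^\Xi:=c\sum_{g,\alpha,l}\frac{\hbar^{2g}Q^\alpha}{l!}
\big\langle \pt\psi^{|k|-1}\,\big|\,\tau^{\otimes l};\Xi_g\big\rangle^{(\bar\X_k,D_\infty)}_{g,(c),\beta_k+\alpha}.
\end{equation}
Here $\alpha\in H_2(\X,\Q)$, and $\tau$ is a linear combination of the units of the age one sectors. For $k=b_i$ and $\hbar=0$ this is the series of \cite{You}. We set $q=e^{\sqrt{-1}\hbar}$.

\begin{theorem}\label{thm:A}
Let $\dim\X=3$, and let $y(Q,\tau,\hbar)$ be the inverse quantum mirror map \eqref{eq:inverse}. Then $W^\Theta_{b_i}=y_i(Q,\tau,\hbar)$ for every lattice point $b_i$ of $\Delta$.
\end{theorem}

This is the case $|k|=1$ of the next statement. We write $\Psi(k)$ for the coordinates of $k$ in the cone containing it.

\begin{theorem}\label{thm:B}
Let $\dim\X=3$. For every nonzero $k\in N\cap|\Sigma|$,
\[
Q^{\Psi(k)}W_k^\Theta=\frac1{|k|!}\,[\hat x^k]\Big(\sum_{i=1}^{m'}y_i(Q,\tau,\hbar)\,Q^{\Psi(b_i)}\hat x^{b_i}\Big)^{|k|},
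\]
where $\hat x^a\hat x^b=q^{\det(k,a,b)/(2|k|)}\hat x^{a+b}$. At $\hbar=0$ the formula holds in every dimension.
\end{theorem}

The case $\hbar=0$, $|k|=1$ recovers \cite[Theorems 1.1 and 1.2]{You}. We do not assume that $k$ is interior or that the $b_i$ generate $N$.

We next insert no Hodge class, so that $\Xi_g=1$. Suppose that one side of $\Delta$ consists of $r$ edges, each rising by one lattice step (Assumption \ref{ass}). This is no loss of generality: every $\X$ is open in such an orbifold, with any given lattice point becoming interior and with the invariants unchanged (Lemma \ref{lem:abs}). The $r$ edges carry outer Aganagic--Vafa branes. For $A\subset\{1,\dots,r\}$, let $\mathsf O^A_{g,\mu}$ be the series of genus $g$ open invariants with windings $\mu$ and all boundaries on branes in $A$.

\begin{theorem}\label{thm:C}
Under Assumption \ref{ass}, let $b$ be an interior lattice point of $\Delta$ at level $j$. Then
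\[
W_b^1=\sum_{|A|=j}Q^{-\gamma_A}\,[x^{h_A}]\exp\Big(\sum_{g\ge0,\ l\ge1}\frac{\hbar^{2g-2+l}}{l!}\sum_{\mu\in\Z_{>0}^l}\mathsf O^A_{g,\mu}\prod_{a=1}^l2\sin\frac{\mu_a\hbar}2\,x^{\mu_a}\Big),
\]
where the integers $h_A$ and the curve classes $\gamma_A$ are given by \eqref{eq:gamma}.
\end{theorem}

The right side has the shape of a $q$-character of gauge theory \cite{NPS}. For general $(\epsilon_1,\epsilon_2)$, and for positive genus in dimension at least four, we obtain no closed formula. In those cases we only reduce $W^\Xi_k$ to descendant invariants of $\X$ (Proposition \ref{prop:loc}).

Several ideas are borrowed. The proof of Theorem \ref{thm:C} uses Bousseau's floor vertex \cite{Bou} and deforms an $A_{r-1}$ surface in the manner of \cite{BKL}. The proof of Theorem \ref{thm:B} uses the recursion of \cite{CCIT}, a stationary phase computation like that of \cite{CCIT2}, and the quantum Birkhoff normal form \cite{Sj}. Averages of $q^{\mathrm{area}}$ over orderings already occur as tropical multiplicities in \cite{KSU}.

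Sections \ref{sec:rel} and \ref{sec:toric} fix notation and state the mirror theorem we need. Section \ref{sec:comp} proves the three theorems, and Section \ref{sec:mirror} draws a consequence for the mirror. The mirror theorem is proved in Appendix \ref{app}.

\section{Relative Gromov--Witten theory}\label{sec:rel}

\subsection{Definition}

We use twisted stable maps as in \cite{AGV}, relative stable maps and the degeneration formula as in \cite{Li,AF}, and relative virtual localization as in \cite{GV}. The classes $\psi$ and $\lambda_i=c_i(\mathbb E)$ are those of the coarse domain curve. Relative markings are ordered. In a correlator, relative insertions stand to the left of the bar, and the subscripts record the genus, the contact orders and the degree.

Throughout, $\Xi_g$ is a polynomial in the $\lambda_i$ over $\C[t^{\pm1}]$, with $\Xi_0=1$. For an orbifold $\X$ with a torus action, set
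\[
J^\Xi(\tau,z)=1+\frac\tau z+\sum_{g,\alpha,l}\sum_a\frac{\hbar^{2g}Q^\alpha}{l!}\Big\langle\frac{\phi_a}{z(z-\psi)},\tau^{\otimes l};\Xi_g\Big\rangle^{\X}_{g,\alpha}\phi^a .
\]
Here $\{\phi_a\}$ and $\{\phi^a\}$ are dual bases of equivariant Chen--Ruan cohomology. When $\X$ is semi-projective, the sum over $a$ is a push-forward along a proper evaluation map. Hence $J^\Xi$ can be restricted to any subtorus on which $t\ne0$.

\subsection{An invariant of Hirzebruch surfaces}

Let $B_\pm\subset\mathbb F_h$ be disjoint sections with $B_\pm^2=\pm h$, where $h\geq0$. Consider maps of class $[B_+]$ relative to $B_+\cup B_-$, with contact orders $\mu_1,\dots,\mu_l$ along $B_+$ and no contact with $B_-$.

\begin{theorem}[{\cite[Section 4]{Bou}}]\label{thm:floor}
We have
\[
\sum_{g\geq0}\hbar^{2g}\big\langle\pt^{\otimes l}\,\big|\,\pt;(-1)^g\lambda_g\big\rangle_{g,\mu,[B_+]}=\prod_{a=1}^l\frac{\sin(\mu_a\hbar/2)}{\mu_a\hbar/2}.
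\]
\end{theorem}

\section{Preliminaries on toric orbifolds}\label{sec:toric}

\subsection{Construction}

Let $N\cong\Z^n$, with a surjective homomorphism $k\mapsto|k|$ to $\Z$. Let $\Delta$ be a lattice polytope of dimension $n-1$ at height one. Fix a regular triangulation of $\Delta$ with lattice vertices $b_1,\dots,b_m$. The fan $\Sigma$ over it defines $\X$. The remaining lattice points $b_{m+1},\dots,b_{m'}$ of $\Delta$ are the box elements of age one. \emph{If $n\neq3$ we set $\hbar=0$, except in Proposition \ref{prop:loc}.}

For $k\in N\cap|\Sigma|$, write $k=\sum_{i\le m}k_ib_i$ in the smallest cone containing it. Put
\[
\Psi(k)=(k_1,\dots,k_m)\in\Q^m,\qquad v(k)=\sum_i\langle k_i\rangle b_i,
\]
where $\langle\cdot\rangle$ denotes the fractional part. A box element $v$ has age $|v|$. A curve class is identified with its vector of degrees on the toric divisors, so $H_2(\X,\Q)=\ker(\Q^m\to N_\Q)$.

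Let $T=N\otimes\C^\times$, with equivariant parameter $u\in N_\C$, and let $t=|u|$. Let $D_i\in H^2_T(\X)$ be the divisor classes, with $D_i=0$ for $i>m$. They satisfy $\sum D_ib_i=u$.

\subsection{Toric compactifications}

Let $b'\in N\setminus|\Sigma|$ be primitive. A facet of $|\Sigma|$ is \emph{visible} if its inward normal is negative on $b'$. Join $b'$ to every cone of $\Sigma$ lying in a visible facet, and let $\X[b']$ be the resulting toric orbifold.

\begin{lemma}\label{lem:place}
The orbifold $\X[b']$ is semi-projective, and the divisor $\X[b']\setminus\X$ is nef.
\end{lemma}

\begin{proof}
The new support $|\Sigma|+\mathbb R_{\geq0}b'$ is convex. Let $\varphi$ be the piecewise linear function which is $0$ on $|\Sigma|$ and $1$ at $b'$. It is the maximum of $0$ and the suitably scaled normals of the visible facets, so it is convex. Extend a strictly convex function on $\Sigma$ to the new fan and add a large multiple of $\varphi$. The result is strictly convex.
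\end{proof}

For $0\neq k\in N\cap|\Sigma|$, write $k=ck_0$ with $k_0$ primitive and $c>0$. We define
\[
\bar\X_k=\X[-k_0],\qquad D_\infty=\bar\X_k\setminus\X .
\]
For an interior lattice point of $\Delta$ this is the pair of \cite{CCLT,You}. For $k$ on the boundary it is a partial compactification.

The subtorus $\C^\times\subset T$ generated by $k_0$ acts trivially on $D_\infty$. Fix a point $x$ of the open orbit. The curve $\zeta\mapsto\zeta^kx$ joins a point $x_k\in\X$ to a point $p$ of the open orbit of $D_\infty$. Its class is $\beta_k$. In \eqref{eq:W} we take $\pt=[p]$ and $\tau=\sum_{j>m}\tau_j\mathbf 1_{b_j}$, and we integrate $\C^\times$-equivariantly. The fibre of the evaluation map over $p$ is proper by Lemma \ref{lem:place}. For $n=3$ and $\Xi=\Theta$ or $1$, the invariants have degree zero and are rational numbers.

\subsection{Open Gromov--Witten invariants}

Let $N=\Z^3$, and write points of $\Delta$ as $(a,j,1)$. We call $j$ the \emph{level}.

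\begin{assumption}\label{ass}
The polygon $\Delta$ lies between the levels $0$ and $r\geq2$ and meets each of them in one point. For $0\le i\le r$, its leftmost point $\nu_i=(a_i,i,1)$ at level $i$ is a vertex of the triangulation.
\end{assumption}

Put $b_+=(-1,0,0)$, $\X^+=\X[b_+]$ and $Y=\X^+\setminus\X$. The new cones are unimodular, and $Y$ is the minimal resolution of the $A_{r-1}$ singularity. Its exceptional curves are $E_i=Y\cap D_{\nu_i}$ for $0<i<r$.

Call the fibre of the affinization of $\X^+$ over the fixed point the \emph{core}. The affinization is an isomorphism near $Y\setminus\bigcup E_i$. So every connected complete curve meeting $Y$ lies in the core. In particular, the spaces of connected relative maps to $(\X^+,Y)$ with nonempty contact are proper.

Define $\eta_i\in H^2(Y)$ for $1\le i\le r$ by $\eta_i(E_k)=\delta_{i,k}-\delta_{i,k+1}$, and put $\eta_A=\sum_{i\in A}\eta_i$. For $\mu\in\Z^l_{>0}$ set
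\[
\mathsf O^A_{g,\mu}=\sum_{\beta,l'}\frac{Q^\beta}{l'!}\big\langle\eta_A^{\otimes l}\,\big|\,\tau^{\otimes l'}\big\rangle^{(\X^+,Y)}_{g,\mu,\beta}.
\]
Up to sign, this is the algebraic definition of open invariants in \cite{LLLZ}. Indeed, the Calabi--Yau subtorus preserves the symplectic form of $Y$, and $\eta_i$ has a lift supported at the end of the $i$-th leg. For smooth $\X$ these invariants are computed by the topological vertex \cite{LLLZ,MOOP}. We will use only the definition.

Let $b=(a,j,1)$ and $|A|=j$. Writing $e_Y$ and $e_{\nu_i}$ for the coordinate vectors of the corresponding divisors, we put
\begin{equation}\label{eq:gamma}
\begin{aligned}
h_A&=a-a_0-\sum_{i\in A}(a_i-a_{i-1}),\\
\gamma_A&=\Psi(b)-e_{\nu_0}-\sum_{i\in A}(e_{\nu_i}-e_{\nu_{i-1}})+h_Ae_Y\ \in H_2(\X^+,\Q).
\end{aligned}
\end{equation}

\subsection{Toric mirror theorems}

Let $\mathbb K$ be the set of $d\in\Q^m\times\Z_{\ge0}^{m'-m}$ such that $\sum d_ib_i=0$ and $\{b_i:d_i\notin\Z_{\ge0}\}$ spans a cone of $\Sigma$. Put $Q^d=Q^{\sum d_i\Psi(b_i)}$ and $v_d=\sum\langle-d_i\rangle b_i$. The $I$-function is
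\[
I=\sum_{d\in\mathbb K}I_d,\qquad
I_d=Q^d\prod_{i=1}^{m'}\Bigg(y_i^{d_i+D_i/z}\,\frac{\prod_{a\le0,\langle a\rangle=\langle d_i\rangle}(D_i+az)}{\prod_{a\le d_i,\langle a\rangle=\langle d_i\rangle}(D_i+az)}\Bigg)\mathbf 1_{v_d}.
\]
It is a power series in $Q$, $\log y_1,\dots,\log y_m$ and $y_{m+1},\dots,y_{m'}$. By \cite[Theorem 31]{CCIT}, $-zI(-z)$ lies on the genus zero Givental cone of $\X$.

For $n=3$ let $\omega_u(a,b)=\det(u,a,b)/|u|$. On vectors of height zero this is the area form, whatever $u$ is. For $\ell\in\Z_{\geq0}^{m'}$, let $P(\ell;u)$ be the average of
\[
q^{\frac12\sum_{a<a'}\omega_u(w_a,w_{a'})}
\]
over all words $w$ containing each $b_i$ exactly $\ell_i$ times. For $n\ne3$ put $P=1$.

Regard $a\in N$ as a linear function on the dual space. The Moyal product $\star$ of $\omega_u$ satisfies $e^a\star e^b=q^{\omega_u(a,b)/2}e^{a+b}$. For $F=\sum y_ie^{b_i}$ and $s\in\Z_{\geq0}$, the definition of $P$ says that
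\begin{equation}\label{eq:power}
F^{\star s}=\sum_{\sum\ell_i=s}\frac{s!}{\prod\ell_i!}P(\ell;u)\,y^\ell e^{\sum\ell_ib_i}.
\end{equation}
Below, $\CT$ denotes the coefficient of $e^0$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item Each $\hbar$-coefficient of $P$ is a polynomial in $\ell$ and $u/t$. Moreover $P-1$ has no constant or linear terms in $\ell$.
\item For each $i$,
\begin{equation}\label{eq:CT}
\CT\log_\star\Big(1+\sum_{j\ne i}\frac{y_j}{y_i}e^{b_j-b_i}\Big)=\sum_d\frac{(-1)^{d_i-1}(-d_i-1)!}{\prod_{j\ne i}d_j!}P(d;u)\,y^d,
\end{equation}
where $d$ runs over the integral relations among the $b_j$ with $d_i<0$ and all other $d_j\ge0$.
\item If $d\in\C^{m'}$ and $\sum d_ib_i=0$, then $P(d):=P(d;u)$ is independent of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Label the letters and order them uniformly at random. The $p$-th moment of the exponent is a sum over $p$-tuples of pairs of letters. Each summand depends only on the types of the letters involved and on which of them coincide. The number of tuples with a given pattern is a product of falling factorials in the $\ell_i$, up to a constant. The last claim holds because $P=1$ on the coordinate axes.

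(2) We may take $y_i=1$. Write $1+f$ for the argument of the logarithm, so that $F=e^{b_i/2}\star(1+f)\star e^{b_i/2}$. The Baker--Campbell--Hausdorff series converges $(y,\hbar)$-adically. It gives $F=\exp_\star Z$, where $Z-b_i-\log_\star(1+f)$ is a sum of commutators $[b_i,e^a]$ and $[e^a,e^{a'}]$. These have no constant term. After division by $e^{sb_i}$, each coefficient on either side of \eqref{eq:power} is polynomial in $s$. So \eqref{eq:power} computes $\exp_\star(sZ)$ for all $s$. Now differentiate at $s=0$ and take constant terms.

(3) The polynomial $P$ is defined for any finite list of vectors of height one, compatibly with enlarging the list. So we may assume that some $b_i$ is interior to the convex hull of the others. The relations in (2) are then Zariski dense among all relations. The left side of \eqref{eq:CT} does not involve $u$.
\end{proof}

With $\theta_i=y_i\partial/\partial y_i$, define
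\[
I^\hbar:=P(\theta;u)I=\sum_{d\in\mathbb K}P(d+D/z;u)\,I_d .
\]
As $z\to\infty$, the term $I_d$ vanishes to order $|v_d|+\#\{i:d_i\in\Z_{<0}\}$. This order is positive for $d\neq0$. Lemma \ref{lem:P} therefore gives $I^\hbar=1+\tau(y)/z+O(z^{-2})$, where
\[
\tau(y)=\sum_{i\le m}(\log y_i+g_i)D_i+\sum_{j>m}g_j\mathbf 1_{b_j}
\]
and
\begin{align*}
g_i&=\CT\log_\star\Big(1+\sum_{j\neq i}\frac{y_j}{y_i}Q^{\Psi(b_j)-\Psi(b_i)}e^{b_j-b_i}\Big)&&(i\le m),\\
g_j&=\sum_{d\in\mathbb K,\ v_d=b_j}P(d)\,Q^dy^d\prod_i\frac{\Gamma(1-\langle-d_i\rangle)}{\Gamma(1+d_i)}&&(j>m).
\end{align*}
We call $\tau(y)$ the \emph{quantum mirror map}. For local del Pezzo surfaces, $g_i$ is the quantum A-period of \cite{ACDKV} in the form given in \cite{GRZZ}. The Jacobian of $\tau(y)$ at the origin is the identity. So the equations
\begin{equation}\label{eq:inverse}
y_i=\exp(-g_i)\quad(i\le m),\qquad g_j=\tau_j\quad(j>m)
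\end{equation}
have a unique formal solution $y(Q,\tau,\hbar)$. At $\hbar=0$, our monomials $Q^dy^d$ are the complex moduli $y^d$ of \cite{You}.

\begin{theorem}\label{thm:mirror}
We have $J^\Theta(\tau(y),z)=I^\hbar(y,z)$.
\end{theorem}

At $\hbar=0$ this is the mirror theorem of \cite{CCIT}. The case $n=3$ is proved in Appendix \ref{app}.

\section{Computation of relative invariants}\label{sec:comp}

\subsection{Relative invariants via localization}

Take the component of $J^\Xi$ in the sector $v(k)$ and restrict it to the point $x_k$, with $u=sk$. Its coefficients are rational in $(s,z)$. Let $J^\Xi|_k$ be the value at $s=z$. There is no pole there, because all weights of $\C^\times$ at $x_k$ are nonnegative.

\begin{proposition}\label{prop:loc}
If $n\ge3$ or $\hbar=0$, then for every $\Xi$
\[
W_k^\Xi=\frac{z^{|v(k)|}}{\prod_i\lfloor k_i\rfloor!}\;J^\Xi(\tau,z)\big|_k .
\]
\end{proposition}

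\begin{proof}
We localize with respect to $\C^\times$. Let $\mathcal N$ be the normal bundle of $D_\infty$. It is nef by Lemma \ref{lem:place}. The character $|\cdot|$ has divisor $\sum_{i\le m}D_i-|k_0|D_\infty$, so
\begin{equation}\label{eq:adj}
\det T_{D_\infty}\cong\mathcal N^{\otimes|k_0|}.
\end{equation}

\emph{Expanded targets.} The part of the curve in the rubber carries a meromorphic section of $\mathcal N$. This section has a zero of order $c$ at the relative marking. It has poles of orders $c_e\in\Q_{>0}$ at the nodes $e$ leading into $\bar\X_k$. A connected component without the relative marking would have negative $\mathcal N$-degree. So the rubber part is connected, say of genus $g'$.

Let $\iota_e\geq0$ be the age of $T_{D_\infty}$ at $e$. The age of $\mathcal N$ there is $-c_e$ modulo $\Z$. By \eqref{eq:adj}, the positive number $|k_0|c_e+\iota_e$ is therefore an integer. Interior markings have age one and do not change the virtual dimension. The rubber space thus has virtual dimension
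\[
(n-3)(1-g')+|k|+\sum_e\big(1-|k_0|c_e-\iota_e\big)\le n-3+|k|.
\]
The torus acts trivially on this space. The class $\ev^*\pt\,\psi^{|k|-1}$ is pulled back from a nonequivariant class of degree $n-2+|k|$ on it. So these fixed loci contribute zero.

\emph{Unexpanded target.} The component through the relative marking is the curve $f\colon\zeta\mapsto\zeta^kx$. It has automorphism group $\mu_c$ and monodromy $v(k)$ at $0$. The rest of the map is a fixed stable map to $\X$ attached at $x_k$. Put $u=zk$. The coarse domain of $f$ then has tangent weight $z$ at $0$, and $\psi$ restricts to $z$ at $\infty$.

The bundle $f^*T_{\bar\X_k}(-\log D_\infty)$ is the sum of the $\mathcal O(k_i[0])$ with $k_i>0$ and a trivial bundle. It has no $H^1$. The moving part of $H^0$ has Euler class $\prod_i\lfloor k_i\rfloor!\,z^{\lfloor k_i\rfloor}$. The fixed part, of dimension $n$, is cancelled by the point condition and by the scaling of $\zeta$.

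Now sum over the attached maps, with the node factor $1/(z-\psi)$. The order of the node enters through the smoothing of a twisted node, exactly as it enters the dual basis $\phi^a$. The sum is $zJ^\Xi|_k$. Its terms $z$ and $\tau$ come from the cases where $0$ is a nonspecial point or a marking. Hence
\[
W_k^\Xi=c\cdot\frac1c\cdot\frac{z^{|k|-1}\cdot zJ^\Xi|_k}{\prod_i\lfloor k_i\rfloor!\,z^{\lfloor k_i\rfloor}},
\]
and $|k|-\sum\lfloor k_i\rfloor=|v(k)|$.
\end{proof}

\subsection{Quantum mirror map}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Theorem \ref{thm:mirror}, we must compute $I^\hbar|_k$ at $y=y(Q,\tau,\hbar)$. The restriction sends $D_i$ to $k_iz$, where $k_i=0$ for $i>m$. It sends $\omega_u$ to $\omega_k$.

Put $\ell_i=d_i+k_i$. Then $v_d=v(k)$ exactly when $\ell$ is integral. In that case the $i$-th factor of $I_d$ becomes
\[
y_i^{\ell_i}\,\frac{\lfloor k_i\rfloor!\,z^{\lfloor k_i\rfloor}}{\ell_i!\,z^{\ell_i}}
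\]
if $\ell_i\geq0$, and it vanishes otherwise. Since $\sum\ell_i=|k|$, Proposition \ref{prop:loc} gives
\[
W_k^\Theta=\sum_{\ell\in\Z^{m'}_{\ge0},\ \sum\ell_ib_i=k}Q^{\sum\ell_i\Psi(b_i)-\Psi(k)}\,P(\ell;k)\prod_i\frac{y_i^{\ell_i}}{\ell_i!}.
\]
By \eqref{eq:power} this is Theorem \ref{thm:B}. For $k=b_i$ the sum has the single term $y_i$.
\end{proof}

\begin{example}
For $\X=\C^3$ and $k=b_1+b_2+b_3$, the pair is $(\PP^3,\PP^2)$. Theorem \ref{thm:B} gives
\[
W_k^\Theta=\cos(\hbar/6)=1-\hbar^2/72+\hbar^4/31104-\cdots.
\]
As a check, Proposition \ref{prop:loc} gives the genus two coefficient directly as
\[
\frac19\int_{\overline M_{2,1}}\Big(\lambda_2\psi^2-\frac83\lambda_1\lambda_2\psi\Big)=\frac19\Big(\frac7{5760}-\frac83\cdot\frac1{2880}\Big)=\frac1{31104}.
\]
\end{example}

\subsection{Relative invariants as open invariants}

Let $n=3$ and let $b$ be a lattice point of $\Delta$. Let $\X_b^\circ\subset\bar\X_b$ be the union of $\X$ and the open orbit of $D_\infty$. The character $|\cdot|$ defines a map $w\colon\X_b^\circ\to\PP^1$. Over $\PP^1\setminus0$ it is a product with a two-dimensional torus. We call the closures of the constant sections \emph{rulings}.

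\begin{lemma}\label{lem:abs}
\begin{enumerate}
\item $W_b^1$ is the generating series of the absolute invariants of $\X_b^\circ$ with one point condition, in the classes $\beta_b+\alpha$.
\item $\X$ is open in a toric Calabi--Yau orbifold $\X'$ which satisfies Assumption \ref{ass} and has $b$ as an interior point. Moreover $W_b^1$ is the part of the series of $\X'$ involving only classes and sectors of $\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of such a map through $p$ is the ruling through $p$, together with a connected complete curve in $\X$ through $x_b$. So the moduli space is proper. Localize as in Proposition \ref{prop:loc}. A contracted component of genus $g'>0$ at $p$ has obstruction space containing $\mathbb E^\vee\otimes T_pD_\infty$, and contributes a multiple of $\lambda_{g'}^2=0$. The other fixed loci are the unexpanded loci above. Their contributions agree, because the extra normal weight at $p$ cancels against the point class.

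(2) Choose coordinates so that $\Delta$ lies in the interior of a lattice triangle with vertices $(0,0)$, $(0,r)$ and $(a',j')$, where $a'>0$ and $0<j'<r$. Apply Lemma \ref{lem:place} to $(0,0),(0,1),\dots,(0,r),(a',j')$ in this order. At each step the new divisor is nef, misses the ruling, and has degree zero on the old classes. A connected curve of an old class which contains the ruling is therefore disjoint from it. So the moduli spaces in (1) do not change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Add the cone spanned by $-b$ and $b_+$ to the fan of $\X^+$. This gives a quasi-projective toric orbifold $\mathcal Z$ with a map $w\colon\mathcal Z\to\PP^1$. Let $\bar Y$ be the closure of $Y$, so that $\mathcal Z\setminus\bar Y=\X_b^\circ$. Over $\PP^1\setminus0$ we have toric coordinates $(w^{-1},\phi,\kappa)\in\C\times\C\times\C^\times$ with $\bar Y=\{\phi=0\}$. Put $p_s=(0,s,1)$.

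\emph{Step 1: degeneration.} Let $s\ne0$, and consider a map of class $\beta_b+\alpha$ through $p_s$. It has one horizontal component, which passes through $p_s$ and so is not contained in $\bar Y$. Its other nonconstant components lie in $\X^+$, where $Y$ is nef. The total degree on $\bar Y$ is zero, so the map misses $\bar Y$. By Lemma \ref{lem:abs}, $W_b^1$ is thus the series of invariants of $(\mathcal Z,\bar Y)$ with empty contact and one point condition.

Degenerate $\mathcal Z$ to the normal cone of $\bar Y$, with parameter $s$. The special fibre is $\mathcal Z\cup_{\bar Y}\mathcal P$, where $\mathcal P=\PP(\mathcal N_{\bar Y}\oplus\mathcal O)$. Call the gluing section of $\mathcal P$ \emph{near} and the other section \emph{far}. The limit of $p_s$ lies in $\mathcal P$, away from both sections.

The maps have no contact with the far section. So a connected piece in $\mathcal P$ whose projection has class $C\in H_2(\bar Y)$ has total near contact $-\bar Y\cdot C$. This number is not positive if $C$ has degree zero over $\PP^1$. It follows that there is exactly one connected piece in $\mathcal P$, and that it contains the horizontal component. That component projects onto $\{\phi=0,\kappa=1\}$.

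All the curves in the family therefore project into the union of the core and the closure of the family of rulings $\{\phi=s,\kappa=1\}$. This closure is proper over the $s$-line, since the half-plane $\mathbb Rb+\mathbb R_{\geq0}b_+$ lies in the support of the fan. So the moduli space with the point condition is proper over the $s$-line, and the degeneration formula applies.

The other pieces are connected relative maps to $(\X^+,Y)$, and they carry all the twisted markings. A piece with $l$ contact points has virtual dimension $l$. The homology of $Y$ lives in degrees $0$ and $2$, so the virtual class of the piece pushes forward into
\begin{equation}\label{eq:kunneth}
H_{2l}(Y^l)=H_2(Y)^{\otimes l}.
\end{equation}

\emph{Step 2: the invariants of $\mathcal P$.} Let $S$ be the projective toric surface with rays $(\pm1,0)$, $(-j,-1)$ and $(i,1)$ for $0\le i\le r$. Then $\bar Y$ is the complement of the two sections $S_\pm$ given by $(\pm1,0)$. The surface $S$ is obtained from a Hirzebruch surface by blowing up $r$ times the point of $S_+$ over $w=0$.

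Move the centres along $S_+$ to $w=s_1,\dots,s_r$. This deforms $S$, $\bar Y$ and every line bundle on them, and hence deforms $\mathcal P$. Over $w\neq\infty$ the deformed $\bar Y$ is the simultaneous resolution of
\[
z_1z_2=\prod_{i=1}^r(w-s_i),\qquad\text{with }\kappa=z_1/w^j .
\]
A section through the point $w=\infty$, $\kappa=1$ is given by a monic divisor $z_1$ of degree $j$ of the right side. So the sections are
\[
C_A\colon\quad z_1=\prod_{i\in A}(w-s_i),\qquad|A|=j.
\]
The complete vertical curves are the exceptional curves of the resolution. Hence the moduli spaces with the point condition are proper over the space of the $s_i$. The push-forwards of their virtual classes to $S^l$ are therefore constant in the family.

Take the $s_i$ distinct, so that there are no complete vertical curves. Let $\varepsilon_i$ be the exceptional classes of the blow-ups, so that $E_i=\varepsilon_i-\varepsilon_{i+1}$. The class of $C_A$ is the pull-back of a section class minus $\sum_{i\in A}\varepsilon_i$. Intersecting with the toric divisors gives
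\begin{equation}\label{eq:CA}
C_A\cdot E_i=\eta_A(E_i),\qquad C_A=\beta_b-\gamma_A\ \text{ in }H_2(\mathcal Z),\qquad\bar Y\cdot C_A=-h_A .
\end{equation}

Only the classes $C_A$ with $h_A\geq0$ contribute. Rescaling $z_1$ shows that $C_A$ has a neighbourhood $\PP^1\times\C^\times$. Over it $\mathcal P$ is $\mathbb F_{h_A}\times\C^\times$, with near section $B_+$. The factor $\C^\times$, with the point condition, contributes $(-1)^g\lambda_g$. By Theorem \ref{thm:floor}, the push-forwards for contact orders $\mu$, summed with weights $\hbar^{2g}$, equal
\begin{equation}\label{eq:bubble}
[C_A]^{\otimes l}\prod_{a=1}^l\frac{\sin(\mu_a\hbar/2)}{\mu_a\hbar/2}.
\end{equation}

\emph{Step 3: summation.} By \eqref{eq:kunneth} and \eqref{eq:CA}, gluing to \eqref{eq:bubble} inserts $\eta_A$ at every contact point. Suppose that the piece in $\mathcal P$ has genus $g_0$ and $l$ contact points. Suppose that the other pieces have genera $g_v$ and $l_v$ contact points. The total genus satisfies
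\[
2g=2g_0+l+\sum_v(2g_v-2+l_v).
\]
Each node has multiplicity $\mu_a$ in the degeneration formula. With one power of $\hbar$ and the factor in \eqref{eq:bubble}, it contributes $2\sin(\mu_a\hbar/2)$. The sum over unordered collections of pieces is the exponential in the theorem. The total contact order must be $h_A$. If the pieces have classes $\beta_v$, then $\alpha=\sum_v\beta_v-\gamma_A$ by \eqref{eq:CA}.
\end{proof}

\begin{example}
For $K_{\PP^2}$ take $(a_0,a_1,a_2)=(0,-1,1)$ and $b=(0,1,1)$. Then $h_{\{1\}}=1$ and $h_{\{2\}}<0$, so $W_b^1$ involves only winding one invariants. Using their values listed in \cite{GRZZ}, we have
\begin{align*}
W_b^1&=1-2Q+5Q^2-(9q+14+9q^{-1})Q^3+\cdots,\\
W_b^\Theta&=1-(q^{1/2}+q^{-1/2})Q+(q^2+q+1+q^{-1}+q^{-2})Q^2-\cdots.
\end{align*}
These are the two deformations compared in that paper.
\end{example}

\section{Mirror construction}\label{sec:mirror}

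By Theorem \ref{thm:A}, the quantum mirror curve in flat coordinates is defined by the operator $\sum_iW^\Theta_{b_i}Q^{\Psi(b_i)}\hat x^{b_i}$. For manifolds this gives a $q$-analogue of the normalization condition of Gross--Siebert \cite{GS}.

\begin{corollary}
Let $\X$ be a smooth threefold. The $W^\Theta_{b_j}$ are the unique series congruent to $1$ modulo $Q$ such that, for all $i$,
\[
\CT\log_\star\Big(\sum_jW^\Theta_{b_j}Q^{\Psi(b_j)-\Psi(b_i)}e^{b_j-b_i}\Big)=0 .
\]
They lie in $\Z[q^{\pm1/2}][[Q]]$.
\end{corollary}

\begin{proof}
The displayed equations are \eqref{eq:inverse}. Every closed word in the steps $b_j-b_i$ is a rotation of a power of a unique primitive closed cyclic word $w$. Let $\operatorname{wt}(w)$ be the scalar obtained by multiplying the terms of $g_i$ along $w$. Then
\[
\exp(g_i)=\prod_w\big(1-(-1)^{\operatorname{length}(w)}\operatorname{wt}(w)\big).
\]
Solving $y_i=\exp(-g_i)$ order by order in $Q$ therefore introduces no denominators.
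\end{proof}

\appendix

\section{The mirror theorem with Hodge classes}\label{app}

Let $n=3$, let $K$ be an algebraic closure of $\C(u)$, and let
\[
R=K[[Q,\log y_1,\dots,\log y_m,y_{m+1},\dots,y_{m'},\hbar]],
\]
with maximal ideal $\m$. For a maximal cone $\sigma$, write $u=\sum_{i\in\sigma}u_ib_i$ and $G=N/\sum_{i\in\sigma}\Z b_i$. We identify $G$ with the set of box elements $v=\sum_{i\in\sigma}v_ib_i$. Write $f_{\sigma,v}$ for the restriction of a class $f$ to the fixed point $\sigma$ in the sector $v$.

Let $\mathcal L_\sigma$ be the set of series
\begin{equation}\label{eq:cone}
z+\mathbf t(-z)+\sum_{g,l,a}\frac{\hbar^{2g}}{l!}\Big\langle\frac{\phi_a}{z-\psi},\mathbf t(\psi)^{\otimes l};\Theta_g\Big\rangle^{[\C^3/G]}_g\phi^a,
\end{equation}
where $\mathbf t(z)$ has coefficients in $R[[z]]$ and vanishes modulo $(\m,z^2)$. Modulo any power of $\m$ the sum is finite, for dimension reasons.

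\subsection{Recursion}

Consider the following conditions on a series $f$, taken from \cite[Section 6]{CCIT}.
\begin{enumerate}
\item[(C1)] The coefficients of $f_{\sigma,v}$ are rational in $z$. Apart from $0$ and $\infty$, they have only simple poles at points $z_e$. These are indexed by the invariant covers $e$ of compact one-dimensional orbits, running from $(\sigma,v)$ to some $(\sigma',v')$.
\item[(C2)] $\operatorname{Res}_{z=z_e}f_{\sigma,v}=C_eQ^{d(e)}f_{\sigma',v'}(z_e)$, where $d(e)\neq0$ is the degree of $e$ and $C_e\in\C(u)$ is its localization factor.
\item[(C3)] The Laurent expansion of $f_\sigma$ at $z=0$ lies in $\mathcal L_\sigma$.
\end{enumerate}
It is shown there that points of the genus zero cone satisfy (C1) and (C2), after $z\mapsto-z$. In particular $zI$ does.

\begin{lemma}\label{lem:unique}
The series $zJ^\Theta(\tau(y),z)$ is the only series $z+\tau(y)+O(1/z)$ over $R$ which satisfies (C1)--(C3).
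\end{lemma}

\begin{proof}
Apply the localization formula of \cite{Liu}. On the fixed locus of a graph $\Gamma$, the bundle $\mathbb E$ is built from the vertex Hodge bundles and a trivial bundle of rank $h^1(\Gamma)$, all of weight zero. So $\Theta_g$ vanishes unless $\Gamma$ is a tree, and on a tree it is the product of the vertex classes. The edge and flag factors do not involve the genus.

The genus zero argument now applies. Trees whose first marking lies at an unstable vertex give the poles $z_e$, and removing the adjacent edge gives (C2). The remaining trees are summed at the vertex of the first marking. They give the last term of \eqref{eq:cone}, where $\mathbf t(-z)$ is $\tau(y)_\sigma$ plus the sum over trees of the first kind. This is (C3).

Suppose that two solutions agree modulo $\m^p$. By (C2), their poles at the $z_e$ agree modulo $\m^{p+1}$. To this order their difference is a polynomial in $1/z$ without constant term. So their inputs $\mathbf t$ agree modulo $\m^{p+1}$, and by (C3) so do the solutions.
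\end{proof}

Conditions (C1) and (C2) are linear and do not involve $y$. They therefore pass from $zI$ to $zI^\hbar=P(\theta;u)zI$. It remains to prove (C3) for $zI^\hbar$. Fix $\sigma$, and number its generators $b_1,b_2,b_3$.

\subsection{Reduction to a point}

Choose $\epsilon\in K\hbar$ with
\begin{equation}\label{eq:eps}
\epsilon^2=\hbar^2|G|^2u_1u_2u_3/t.
\end{equation}
Define $\mathcal L_{\rm pt}$ as in \eqref{eq:cone}, with target a point and with $(-1)^g\epsilon^{2g}\lambda_g$ in place of $\hbar^{2g}\Theta_g$. Fix roots $u_i^{1/|G|}$. With $B_p$ the Bernoulli polynomials, put
\[
\Gamma_v(z)=\prod_{i=1}^3u_i^{v_i}\cdot\exp\sum_{p\ge1}\frac{z^p}{p(p+1)}\Big(\frac{B_{p+1}(0)}{t^p}-\sum_{i=1}^3\frac{B_{p+1}(v_i)}{u_i^p}\Big).
\]

\begin{lemma}\label{lem:QRR}
A series $f$ lies in $\mathcal L_\sigma$ if and only if $\sum_v\chi(v)\Gamma_v(z)f_v\in\mathcal L_{\rm pt}$ for every character $\chi$ of $G$.
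\end{lemma}

\begin{proof}
The theory of $[\C^3/G]$ is that of $BG$, twisted by the inverse Euler classes of three line bundles. Up to a power of $-t$, the last factor of \eqref{eq:Theta} is the same twist by a trivial line bundle of weight $-t$.

First keep only the leading terms of these four twists. The resulting class on $\overline M_{g,l}$, for sectors $v^1,\dots,v^l$, is
\[
\hbar^{2g}(-t)^{-g}\lambda_g\sum_\chi\big(|G|^2u_1u_2u_3\big)^{g-1}\prod_{a=1}^l\Big(\chi(v^a)\prod_iu_i^{v_i^a}\Big).
\]
This is a direct sum of copies of the point theory with parameter \eqref{eq:eps}, with rescaled pairing.

The higher terms are governed by the Riemann--Roch formula of \cite{Tseng}. After multiplication by $\lambda_g$, the nonseparating boundary term of that formula vanishes, and $\lambda_g$ splits on the separating terms. So, up to additive constants, the potential satisfies the same differential equations in the twisting parameters as the genus zero potential. The graph of its differential is therefore transformed by the same linear operator as in genus zero. That operator is the exponential in $\Gamma_v$. By dimension, each coefficient of this identity is polynomial in the twisting parameters, so they can be specialized.
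\end{proof}

\subsection{Traces}

Give $R[[\xi_1,\xi_2]]$ the Moyal product with $[\xi_1,\xi_2]=\epsilon$, and put $x=\xi_1\xi_2$. Give $\xi_i$ degree $1$ and $z$ degree $2$. Let $\mathcal B$ be the ring of series in $\xi_1,\xi_2,z^{\pm1}$ over $R$ which, modulo each power of $\m$, have finitely many terms below any given degree. The formal Gaussian integral on $e^{x/z}\mathcal B$ is
\[
\int e^{x/z}\xi_1^a\xi_2^b=\delta_{ab}(-1)^aa!\,z^{a+1}.
\]
It kills $\xi$-derivatives. If $\phi$ depends on $\xi$ only through $x$, then $\int\partial_x\phi=\phi|_{x=0}$.

For $H\in R[[\xi]]$, write $\exp_\star(sH)=e^{sH}a_H(s)$. The equation $\partial_s\exp_\star(sH)=H\star\exp_\star(sH)$ shows that, at each order in $\epsilon$, $a_H$ is a polynomial in $s$ and the derivatives of $H$. For $H\in x+\m R[[\xi]]+(\xi)^3$ we may therefore define
\[
\Tr(H)=\int e^{H/z}a_H(1/z).
\]

\begin{proposition}\label{prop:trace}
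For every such $H$, we have $\Tr(H)\in\mathcal L_{\rm pt}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a description of $\mathcal L_{\rm pt}$.} Put $\mathsf S=\frac{\epsilon\partial_x/2}{\sinh(\epsilon\partial_x/2)}$. Let $f\in\mathcal L_{\rm pt}$ have input $\mathbf t=\sum t_pz^p$. Let $f_0(x)$ be the genus zero series with input $\mathbf t+x$. The $\lambda_g$ formula \cite{FP} states that
\[
\int_{\overline M_{g,l}}\lambda_g\prod\psi_a^{p_a}=\binom{2g-3+l}{p_1,\dots,p_l}\,[s^{2g}]\frac{s/2}{\sin(s/2)}.
\]
The multinomial coefficient is the genus zero integral with $2g$ extra markings. Hence $f=\mathsf Sf_0|_{x=0}$.

Let $E(x)$ solve $E=x+\sum t_pE^p/p!$. The genus zero theory of a point \cite{Givental} gives $\partial_xf_0=e^{E/z}$ and $f_0\in ze^{E/z}R[[x,z]]$. Thus
\begin{equation}\label{eq:pt}
f=\int\mathsf S\,e^{E(x)/z}.
\end{equation}
Every $E\in R[[x]]$ with $E\equiv x$ modulo $(\m,x^2)$ occurs, since $\mathbf t$ can be read off from the inverse series.

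\emph{Step 2: functions of $x$.} For $\phi\in R[x]$, let $U\phi$ be the polynomial $\phi$ evaluated at $x$ with the product $\star$. We have $x\star\phi=x\phi-\frac{\epsilon^2}4(\phi'+x\phi'')$, from which
\[
Ue^{ax}=\frac1{\cosh(a\epsilon/2)}\exp\Big(\frac2\epsilon\tanh(a\epsilon/2)\,x\Big).
\]
So $U=1+O(\epsilon^2)$ is a differential operator at each order, and it is bijective on $R[[x]]$. At $a=1/z$ we find
\[
\int Ue^{ax}=\frac{\epsilon/2}{\sinh(a\epsilon/2)}=\int\mathsf Se^{ax}.
\]
Differentiating in $a$ gives $\int U\phi=\int\mathsf S\phi$ for all $\phi\in e^{x/z}\mathcal B$ depending only on $x$. Now $\exp_\star(s\,UE)=Ue^{sE}$. Therefore $\Tr(UE)$ equals \eqref{eq:pt}. This proves the proposition when $H$ is a series in $x$.

\emph{Step 3: normal form.} Filter $R[[\xi]]$ by giving $\xi_i$ weight $1$ and $\m$ weight $3$. Then $H-x$ has weight at least $3$. If $V$ has weight at least $p$, the derivation $\delta_V=\epsilon^{-1}[V,\cdot\,]$ raises weights by at least $p-2$. For $V=\xi_1^a\xi_2^b$ we have $\delta_Vx=(a-b)V$.

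Suppose that $H$ is a series in $x$ modulo weight $p\ge3$. Choose $V$ of weight at least $p$ such that $H+\delta_Vx$ is a series in $x$. Then $e^{\delta_V}H$ is a series in $x$ modulo weight $p+1$. The iteration converges to a series in $x$.

Since $\Tr$ is continuous, it remains to see that each step preserves it. For $H_\rho=e^{\rho\delta_V}H$ we have
\[
\partial_\rho\exp_\star(sH_\rho)=\delta_V\exp_\star(sH_\rho).
\]
After division by $e^{sH_\rho}$ this is polynomial in $s$ at each order in $\epsilon$, so it holds at $s=1/z$. A Moyal commutator is a sum of $\xi$-derivatives. Hence $\partial_\rho\Tr(H_\rho)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mirror}}

For every $j$ write $b_j=\sum_{i=1}^3c_{ji}b_i$. Fix a character $\chi$ of $G$. On the plane $u^\perp\subset N^\vee\otimes K$, define
\[
F_\chi=\sum_{j=1}^{m'}\tilde y_je^{b_j},\qquad
\tilde y_j=y_j\,\chi(b_j)\,Q^{\Psi(b_j)-\sum_ic_{ji}\Psi(b_i)}\;t^{-1}\prod_iu_i^{c_{ji}} .
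\]
The Moyal product of $\omega_u$ restricts to this plane, because $u$ spans the kernel of $\omega_u$. We have $\tilde y_i=y_iu_i/t$ for $i\le3$, and $\tilde y_j\in\m$ for $j>3$.

Let $\rho_i$ be the restriction of the linear function $b_i$, so that $\sum_{i\leq3}u_i\rho_i=0$. Then
\[
H:=t\log_\star F_\chi\equiv\tfrac12\sum_{i\le3}u_i\rho_i^2\pmod{\m,\ (\rho)^3}.
\]
Choose linear coordinates in which this quadratic form is $\xi_1\xi_2$. Its Hessian determinant in $(\rho_1,\rho_2)$ is $u_1u_2t/u_3$. Also $[\rho_1,\rho_2]=\pm\sqrt{-1}\,\hbar|G|u_3/t$. Hence $[\xi_1,\xi_2]^2$ equals \eqref{eq:eps}, and Proposition \ref{prop:trace} applies to $H$.

By \eqref{eq:power}, $\exp_\star(s\log_\star F_\chi)=P(\theta;u)F_\chi^s$ for positive integers $s$. After division by $F_\chi^s$, both sides are polynomial in $s$ at each order in $\hbar$. So the identity holds at $s=t/z$, and
\begin{equation}\label{eq:inL}
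P(\theta;u)\int F_\chi^{t/z}=\Tr(H)\in\mathcal L_{\rm pt}.
\end{equation}
We claim that
\begin{equation}\label{eq:stat}
\int F_\chi^{t/z}=z\sum_v\chi(v)\Gamma_v(z)I_{\sigma,v}.
\end{equation}

Expand the left side in the $\tilde y_j$ with $j>3$, with exponents $d_j\in\Z_{\geq0}$ of sum $L$. Define $d_1,d_2,d_3$ by $\sum d_jb_j=0$. These $d$ are exactly the ones contributing to $I_\sigma$. With $s=t/z$, the corresponding term is
\[
(-1)^L\frac{\Gamma(L-s)}{\Gamma(-s)}\prod_{j>3}\frac{\tilde y_j^{d_j}}{d_j!}\int e^{-\sum_{i\le3}d_i\rho_i}\Big(\sum_{i\le3}\tilde y_ie^{\rho_i}\Big)^{s-L}.
\]
The coefficients of this integral are rational in $u$, so we may compute them for real $u_i>0$. By Laplace's method, they form the expansion as $z\to0^-$ of the integral over the real plane, up to a factor depending only on $u$.

Put $\alpha_i=-d_i-u_i/z$, so that $\sum\alpha_i=L-s$ and $\sum\alpha_i\rho_i=-\sum d_i\rho_i$. Up to the normalization of the measure, the real integral is the Dirichlet integral
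\[
\frac{\prod_{i\le3}\Gamma(\alpha_i)\,\tilde y_i^{-\alpha_i}}{\Gamma(L-s)}.
\]
Let $v=v_d$. The functional equation of the Gamma function gives
\[
\Gamma(\alpha_i)=\Gamma(v_i-u_i/z)\,(-z)^{d_i+v_i}\,\frac{\prod_{a\le0,\langle a\rangle=\langle d_i\rangle}(u_i+az)}{\prod_{a\le d_i,\langle a\rangle=\langle d_i\rangle}(u_i+az)}.
\]
Since $d_1+d_2+d_3=-L$, the term equals a constant independent of $d$ and $z$ times
\[
\chi(v)\,(I_d)_{\sigma,v}\cdot(-z)^{|v|}\prod_{i\le3}(u_i/t)^{u_i/z}\,\frac{\prod_{i\le3}\Gamma(v_i-u_i/z)}{\Gamma(-t/z)}.
\]
By Stirling's series, the expression after the dot expands as $z\Gamma_v(z)$, times a constant independent of $v$. Both sides of \eqref{eq:stat} are $z+O(z^2)$ modulo $\m$, so the product of the constants is $1$. This proves \eqref{eq:stat}.

By \eqref{eq:inL}, \eqref{eq:stat} and Lemma \ref{lem:QRR}, the series $zI^\hbar$ satisfies (C3). Lemma \ref{lem:unique} now gives Theorem \ref{thm:mirror}. \qed

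\end{document}
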